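# SPATIAL EXTREMES: AN ELEMENTARY LIMIT THEORY FOR THE STATIONARY MODELS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof of the consistency and the limit distribution of de Haan and Pereira's estimators of spatial tail dependence [*Ann. Statist.* **34** (2006) 146–168]. The number of joint exceedances of sample quantiles is squeezed between two counts whose thresholds lie on a fixed lattice. Chebyshev's inequality and the finite-dimensional central limit theorem then replace the theory of tail empirical processes. All six models are covered under the original conditions, and the marginal distributions need not be continuous. The proof also corrects some constants and finds the limit in one exceptional case, where asymptotic normality can fail.

**1. Introduction.** We reprove the main results of de Haan and Pereira [4], their Theorems 3.1, 3.3 and 3.4. One argument serves for the line and the plane.

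Let $X,X_1,X_2,\ldots$ be i.i.d. continuous processes on $\mathbb R^p$, $p\in\{1,2\}$. Assume that for some continuous functions $a_n>0$ and $b_n$,

$$
\Big\{\frac{\max_{i\le n}X_i(t)-b_n(t)}{a_n(t)}\Big\}_{t}\xrightarrow{w}\Big\{\frac{Z(t)^{\gamma(t)}-1}{\gamma(t)}\Big\}_{t}, \tag{1.1}
$$

where $(z^\gamma-1)/\gamma$ means $\log z$ if $\gamma=0$. Here $Z$ is the stationary moving maximum process generated by a probability density $\phi$. The data are the values of $X_1,\ldots,X_n$ at distinct sites $t_1,\ldots,t_d$, $d\ge2$, numbered in increasing order if $p=1$. With $\phi_j(s):=\phi(s-t_j)$, the law of $Z$ at these sites is given by

$$
L(x):=-\log P\{Z(t_j)\le 1/x_j\text{ for all }j\}=\int\max_j x_j\phi_j(s)\,ds,\qquad x\in[0,\infty)^d. \tag{1.2}
$$

In the six models of [4], $\phi(s)=\beta^p\phi_0(\beta s)$ with $\beta>0$ unknown. Five of them are *radial*: $\phi_0(s)$ is proportional to

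$$
e^{-|s|^2/2}\quad(p=1,2),\qquad (1+|s|^2/\nu)^{-(\nu+p)/2}\quad(p=1,2),\qquad e^{-|s|}\quad(p=1),
$$

with $\nu>0$ known. The sixth is the *planar exponential* model, $\phi_0(s)=\frac14e^{-|s_1|-|s_2|}$. The normal models go back to Smith [9].

The estimators of $\beta$ are functions of empirical tail dependence coefficients. In [4] their behavior is deduced from a functional limit theorem of Huang and Mason [8], an extension of which is quoted without proof. Einmahl, Krajina and Segers [5] prove a multivariate theorem of this kind from weak convergence of the tail empirical process, a Skorohod construction and Vervaat's lemma. Bücher and Dette [2] use the functional delta method, and Einmahl and Segers [6] obtain uniformity over the sites. These theorems require continuous partial derivatives away from the axes, which the exponential and Student models lack. Bücher, Segers and Volgushev [3] avoid smoothness by weakening the topology. Bücher, Choi, Effertz and Volgushev [1] give finite-sample linearization bounds under local smoothness.

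Those results give much more than the estimators need, since only the point $\mathbf 1=(1,\ldots,1)$ is involved. We work at that point directly. The proof uses no convergence in a function space, no maximal inequality, no limit theorem for order statistics and none of the bivariate distribution functions computed in [4].

Two classical ideas are borrowed. The first is the combination of monotonicity with a variance bound in Ghosh's proof [7] of the Bahadur representation. The second is Le Cam's device of rounding a random argument to a lattice (see [10], Section 5.7). Apart from Chebyshev's inequality and the ordinary delta method, we rely only on the following case of the Lindeberg–Feller theorem ([10], Proposition 2.27). Consider row sums of independent centered random vectors whose norms are bounded by constants tending to zero. If the covariance matrices of the sums converge to $C$, then the sums converge in distribution to $N(0,C)$.

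Section 2 computes the few model quantities that are needed. Section 3 states the theorems and then proves them. The statements printed in [4] require some corrections, which are listed in Remarks 3.1 and 3.2.

**2. Tail coefficients of the models in $\mathbb R$ and $\mathbb R^2$.** Throughout, $J$ and $K$ are nonempty subsets of $I:=\{1,\ldots,d\}$. As subscripts, $\{j\}$ and $\{j,m\}$ are shortened to $j$ and $jm$. Put

$$
\phi_J:=\min_{j\in J}\phi_j,\qquad R_J(x):=\int\min_{j\in J}x_j\phi_j(s)\,ds,\qquad \lambda_J:=R_J(\mathbf 1),\qquad \kappa_{jm}:=\int_{\{\phi_j=\phi_m\}}\phi_j(s)\,ds.
$$

Thus $\lambda_j=1$ and $\lambda_J\le1$.

PROPOSITION 2.1. *For every $h\in\mathbb R^d$,*

$$
D_J(h):=\lim_{\delta\downarrow0}\frac{R_J(\mathbf 1+\delta h)-\lambda_J}{\delta}=\int\phi_J(s)\min\{h_j: j\in J,\ \phi_j(s)=\phi_J(s)\}\,ds. \tag{2.1}
$$

*In particular, $D_j(h)=h_j$, $|D_J(h)-D_J(h')|\le\|h-h'\|_\infty$, and*

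$$
D_{jm}(h)=\frac{\lambda_{jm}}2(h_j+h_m)-\frac{\kappa_{jm}}2|h_j-h_m|. \tag{2.2}
$$

PROOF. The difference quotient of the integrand is bounded by $\|h\|_\infty\phi_J$ for small $\delta$, so dominated convergence gives (2.1) (compare [5], Section 2). Since $\phi$ is even, the reflection $s\mapsto t_j+t_m-s$ interchanges $\phi_j$ and $\phi_m$. Hence $\phi_{jm}$ has integral $(\lambda_{jm}-\kappa_{jm})/2$ over each of $\{\phi_j<\phi_m\}$ and $\{\phi_m<\phi_j\}$. So $D_{jm}(h)=\frac12(\lambda_{jm}-\kappa_{jm})(h_j+h_m)+\kappa_{jm}\min(h_j,h_m)$, which is (2.2). $\square$

In a radial model, let $F_0$ and $f_0$ be the distribution function and density of one coordinate under $\phi_0$. This is a normal, Student or double exponential law.

PROPOSITION 2.2. *In the radial models $\kappa_{jm}=0$ and*

$$
\lambda_{jm}=2\{1-F_0(\beta|t_j-t_m|/2)\}. \tag{2.3}
$$

*If $p=1$, then also $\lambda_I=\lambda_{1d}$ and $D_I=D_{1d}$.*

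PROOF. As observed in [4], the minimum $\phi_J(s)$ is attained exactly at the sites farthest from $s$. Thus $\{\phi_j<\phi_m\}$ is a half-space at distance $|t_j-t_m|/2$ from $t_j$, and $\{\phi_j=\phi_m\}$ is its boundary. The half-space has $\phi_j$-mass $1-F_0(\beta|t_j-t_m|/2)$, which gives the first two claims. On the line only $t_1$ or $t_d$ can be farthest from $s$, so the last two follow from the definitions and (2.1). $\square$

PROPOSITION 2.3. *In the planar exponential model let $a\ge b$ be the absolute values of the two coordinates of $t_j-t_m$. Then*

$$
\lambda_{jm}=\Big(1+\frac{\beta b}2\Big)e^{-\beta(a+b)/2},\qquad
\kappa_{jm}=\begin{cases}0,&a>b,\\ \frac12e^{-\beta a},&a=b.\end{cases} \tag{2.4}
$$

PROOF. By symmetry and scaling take $t_j=0$, $t_m=(a,b)$ and $\beta=1$. We have

$$
\phi_{jm}(s)=\frac14\int_0^\infty 1\{\|s\|_1<r,\ \|s-t_m\|_1<r\}\,e^{-r}\,dr.
$$

The map $s\mapsto(s_1+s_2,s_1-s_2)$ doubles areas. It turns the two $\ell_1$-balls into axis-parallel squares of side $2r$ whose centers differ by $(a+b,a-b)$. Therefore

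$$
\lambda_{jm}=\frac18\int_{(a+b)/2}^\infty(2r-a-b)(2r-a+b)e^{-r}\,dr=\Big(1+\frac b2\Big)e^{-(a+b)/2}.
$$

Next, $\phi_j(s)=\phi_m(s)$ means $|s_1|-|s_1-a|=|s_2-b|-|s_2|$. The right side lies in $[-b,b]$, and the left side takes each value in $(-a,a)$ exactly once. So for $a>b$ the solutions form a null set. For $a=b$ they form a segment together with the quadrants $\{s_1\ge a,\ s_2\le0\}$ and $\{s_1\le0,\ s_2\ge a\}$, each of $\phi_j$-mass $e^{-a}/4$. $\square$

REMARK 2.1. In every model $\beta\mapsto\lambda_{jm}(\beta)$ maps $(0,\infty)$ onto $(0,1)$. Its derivative is

$$
-|t_j-t_m|\,f_0\Big(\frac{\beta|t_j-t_m|}2\Big)\qquad\text{or}\qquad-\Big(\frac a2+\frac{\beta b(a+b)}4\Big)e^{-\beta(a+b)/2},
$$

in cases (2.3) and (2.4), respectively. Both are continuous and negative, so the inverse function $\lambda_{jm}^{\leftarrow}$ is continuously differentiable.

**3. Limit theory for the estimators of $\beta$.** Let $X_{n-k+1,n}(t_j)$ be the $k$th largest observation at $t_j$, and put

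$$
\hat R_J:=\frac1k\,\#\{i\le n: X_i(t_j)\ge X_{n-k+1,n}(t_j)\text{ for all }j\in J\}.
$$

The estimators are

$$
\hat\beta:=\binom d2^{-1}\sum_{j<m}\lambda_{jm}^{\leftarrow}(\hat R_{jm})\qquad\text{and, for }p=1,\qquad\hat\beta^{(1)}:=\lambda_{1d}^{\leftarrow}(\hat R_I).
$$

They may be defined arbitrarily when an argument falls outside $(0,1)$. Depending on the model, $\hat\beta$ is the estimator $\hat\beta_1$, $\hat\beta_2$ or $\hat\beta_{e,2}$ of [4]; for the last, see Remark 3.1.

THEOREM 3.1 (Consistency). *Assume* (1.1), $k\to\infty$ *and $k/n\to0$. Then $\hat R_J\to\lambda_J$ in probability for every $J$, and both estimators converge in probability to $\beta$.*

For the limit distribution we use the second-order condition of [4]. With $F_j$ the distribution function of $X(t_j)$, it requires that for some $\alpha>0$,

$$
P\{1-F_j(X(t_j))\le ux_j\text{ for some }j\}=u\{L(x)+O(u^\alpha)\},\qquad u\downarrow0, \tag{3.1}
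$$

uniformly over unit vectors $x\in[0,\infty)^d$. Let $(W_J)$ be a centered Gaussian vector with $EW_JW_K=\lambda_{J\cup K}$, and put

$$
B_{jm}:=W_{jm}-\frac{\lambda_{jm}}2(W_j+W_m)-\frac{\kappa_{jm}}2|W_j-W_m|. \tag{3.2}
$$

THEOREM 3.2 (Limit distribution in $\mathbb R$ and $\mathbb R^2$). *Assume* (3.1), $k\to\infty$ *and $k=o(n^{2\alpha/(2\alpha+1)})$. Then*

$$
\sqrt k(\hat\beta-\beta)\xrightarrow{d}\binom d2^{-1}\sum_{j<m}\frac{B_{jm}}{\lambda_{jm}'(\beta)} \tag{3.3}
$$

*and, for $p=1$,*

$$
\sqrt k(\hat\beta^{(1)}-\beta)\xrightarrow{d}\frac{B_{1d}}{\lambda_{1d}'(\beta)}. \tag{3.4}
$$

*The limits are centered normal, with one exception. If the model is planar exponential and two sites lie on a line of slope $\pm1$, then the limit in* (3.3) *has positive mean.*

REMARK 3.1. The formulas differ from those printed in [4] in three respects.

(i) The function inverted there to define $\hat\beta_{e,2}$ is half of the $\lambda_{jm}$ in (2.4). The factor $\frac12$ conflicts with formula (2.12) of [4] and has to be removed for consistency to hold.

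(ii) The process $B$ of [4] is built from $L$ rather than from $R$. For pairs with $\kappa_{jm}=0$ it equals $-B_{jm}$, and the sign does not affect the limit laws. For $\hat\beta^{(1)}$ with $d\ge3$ the version built from $R$ is needed, and this reduces to $B_{1d}$.

(iii) The limits (3.5)–(3.7) of [4] have a superfluous factor 2; compare the derivative in Remark 2.1.

REMARK 3.2. The exceptional case is not excluded in [4], and it occurs on any square grid aligned with the axes. Asymptotic normality can then fail altogether. For $d=2$ the linear part of (3.2) is independent of $W_1-W_2$, so $B_{12}$ has a nonzero third cumulant when $\kappa_{12}>0$. The assumptions are met by $X=Z$ with $\alpha=1$, because the left side of (3.1) is then

$$
1-\exp\{-L(-\log(1-ux_1),\ldots,-\log(1-ux_d))\}=uL(x)+O(u^2).
$$

The general normal model of [4] is covered as well. There $\phi$ is the centered bivariate normal density with standard deviations $1/\beta_1$, $1/\beta_2$ and correlation $\rho$. Put

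$$
\theta:=(1-\rho^2)^{-1}(\beta_1^2,\,-2\rho\beta_1\beta_2,\,\beta_2^2)^T.
$$

Let $\Gamma$ have one row $(v_1^2,v_1v_2,v_2^2)$ for each $v=t_j-t_m$, $j<m$, and put $q:=\Gamma\theta$. When $\Gamma$ has rank 3, the estimator of [4] is

$$
\hat\theta:=(\Gamma^T\Gamma)^{-1}\Gamma^T\hat q,\qquad \hat q_{jm}:=\{2\Phi^{\leftarrow}(1-\hat R_{jm}/2)\}^2,
$$

with $\Phi$ the standard normal distribution function.

COROLLARY 3.1. *Under the conditions of Theorem* 3.1, $\hat\theta$ *is consistent. Under those of Theorem* 3.2,

$$
\sqrt k(\hat\theta-\theta)\xrightarrow{d}(\Gamma^T\Gamma)^{-1}\Gamma^T\xi,\qquad \xi_{jm}:=-\frac{2\sqrt{q_{jm}}\,B_{jm}}{\Phi'(\sqrt{q_{jm}}/2)},
$$

*and the limit is centered normal. The resulting estimator of $(\beta_1,\beta_2,\rho)$ is likewise consistent and asymptotically normal.*

The proofs compare $\hat R_J$ with counts above nonrandom thresholds. By a *half-line* we mean a subset of $\mathbb R$ that contains, with each of its points, all larger ones. Given nonrandom half-lines $H_j(c)$, $c>0$, which may depend on $n$, and with $H_j(c):=\varnothing$ for $c\le0$, define

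$$
S_J(x):=\frac1k\,\#\{i\le n:X_i(t_j)\in H_j(x_j)\text{ for all }j\in J\}.
$$

For $x\in(0,\infty)^d$, let $x_K$ be $x$ with the coordinates outside $K$ replaced by zero, and put

$$
e_K(x):=\frac nkP\{X(t_j)\in H_j(x_j)\text{ for some }j\in K\}-L(x_K).
$$

LEMMA 3.1. *For any choice of half-lines the following hold.*

(a) *If $S_j(x)<1<S_j(y)$ for all $j$, then $S_J(x)\le\hat R_J\le S_J(y)$.*

(b) $k\operatorname{Var}S_J(x)\le ES_J(x)$ *and* $k\operatorname{Var}\{S_J(x)-S_J(y)\}\le\sum_j|ES_j(x)-ES_j(y)|$.

(c) $|ES_J(x)-R_J(x)|\le\sum_{K\subseteq J}|e_K(x)|$ *for $x\in(0,\infty)^d$.*

PROOF. (a) Fewer than $k$ observations at $t_j$ lie in $H_j(x_j)$, and more than $k$ lie in $H_j(y_j)$. So $X_{n-k+1,n}(t_j)$ belongs to the second half-line and not to the first, even if there are ties. Hence $H_j(x_j)\subseteq[X_{n-k+1,n}(t_j),\infty)\subseteq H_j(y_j)$.

(b) Both $kS_J(x)$ and $k\{S_J(x)-S_J(y)\}$ are sums of $n$ i.i.d. terms with values in $\{-1,0,1\}$. The variance of a term is at most the probability that it is nonzero. In the second sum this requires $X_i(t_j)\in H_j(x_j)\triangle H_j(y_j)$ for some $j$. Half-lines are nested, so the $j$th of these events has probability $(k/n)|ES_j(x)-ES_j(y)|$.

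(c) Apply the identity $\min_{j\in J}z_j=\sum_{K\subseteq J}(-1)^{|K|-1}\max_{j\in K}z_j$ to $z_j=1\{X(t_j)\in H_j(x_j)\}$ and to $z_j=x_j\phi_j(s)$. Integration gives $ES_J(x)-R_J(x)=\sum_{K\subseteq J}(-1)^{|K|-1}e_K(x)$. $\square$

LEMMA 3.2. *Under the conditions of Theorem* 3.2, *jointly in $J$,*

$$
\sqrt k(\hat R_J-\lambda_J)\xrightarrow{d}W_J+D_J(-W_1,\ldots,-W_d).
$$

PROOF. Take $H_j(c):=\{z:1-F_j(z)\le kc/n\}$, and put

$$
T_J(h):=\sqrt k\{S_J(\mathbf 1+h/\sqrt k)-\lambda_J\},\qquad h\in\mathbb R^d.
$$

*Fixed $h$.* Letting $u\downarrow0$ in (3.1) shows that the events $\{F_j(X(t_j))=1\}$ are null, so zero coordinates contribute nothing there. Hence (3.1) and the homogeneity of $L$ give $e_K(x)=O((k/n)^\alpha)=o(k^{-1/2})$, uniformly for $x$ near $\mathbf 1$. By Lemma 3.1(c) and (2.1), $ET_J(h)\to D_J(h)$. By Lemma 3.1(b),

$$
\operatorname{Var}\{T_J(h)-T_J(0)\}\le k^{-1/2}\sum_j|ET_j(h)-ET_j(0)|\to0.
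$$

Chebyshev's inequality yields, for each fixed $h$,

$$
T_J(h)=T_J(0)+D_J(h)+o_P(1). \tag{3.5}
$$

Moreover, $T_J(0)-ET_J(0)$ is a sum of $n$ i.i.d. centered terms bounded by $k^{-1/2}$, and

$$
\operatorname{Cov}(T_J(0),T_K(0))=ES_{J\cup K}(\mathbf 1)-\frac kn\,ES_J(\mathbf 1)\,ES_K(\mathbf 1)\to\lambda_{J\cup K}.
$$

Since $ET_J(0)\to0$, the central limit theorem gives

$$
(T_J(0))_J\xrightarrow{d}(W_J)_J. \tag{3.6}
$$

*Rounding.* Put $V:=(T_1(0),\ldots,T_d(0))$. Fix $\varepsilon>0$ and let

$$
h_j^\pm:=\varepsilon\lfloor-V_j/\varepsilon\rfloor\pm2\varepsilon.
$$

By (3.6) the vectors $h^\pm$ are bounded in probability, and they take values in $\varepsilon\mathbb Z^d$. So outside an event of arbitrarily small probability they lie in a finite set that does not depend on $n$. A union bound over that set shows that (3.5) holds also for $h=h^\pm$. For singletons, where $D_j(h)=h_j$, this gives

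$$
T_j(h^-)\le-2\varepsilon+o_P(1),\qquad T_j(h^+)\ge\varepsilon+o_P(1).
$$

Thus Lemma 3.1(a) applies with probability tending to one, and then

$$
T_J(h^-)\le\sqrt k(\hat R_J-\lambda_J)\le T_J(h^+).
$$

We have $\|h^\pm+V\|_\infty\le3\varepsilon$. By (3.5) and the Lipschitz property of $D_J$, both bounds are within $3\varepsilon+o_P(1)$ of $T_J(0)+D_J(-V)$. As $\varepsilon$ was arbitrary,

$$
\sqrt k(\hat R_J-\lambda_J)=T_J(0)+D_J(-V)+o_P(1).
$$

The claim follows from (3.6) and the continuity of $D_J$. $\square$

PROOF OF THEOREM 3.1. Put $N:=\lfloor n/k\rfloor$ and take

$$
H_j(c):=\Big(b_N(t_j)+a_N(t_j)\frac{c^{-\gamma(t_j)}-1}{\gamma(t_j)},\ \infty\Big).
$$

Let $\pi_n$ be the probability in the definition of $e_K(x)$. By (1.1) and (1.2), $(1-\pi_n)^N\to e^{-L(x_K)}$. Hence $N\pi_n\to L(x_K)$, and so $e_K(x)\to0$. By Lemma 3.1(b), (c) and Chebyshev's inequality, $S_J(c\mathbf 1)\to c\lambda_J$ in probability for every $c>0$. In particular $S_j(c\mathbf 1)\to c$. So for $0<\varepsilon<1$, Lemma 3.1(a) gives, with probability tending to one,

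$$
S_J((1-\varepsilon)\mathbf 1)\le\hat R_J\le S_J((1+\varepsilon)\mathbf 1).
$$

Therefore $\hat R_J\to\lambda_J$ in probability. The estimators are consistent because $\lambda_{jm}^{\leftarrow}$ is continuous and, on the line, $\lambda_I=\lambda_{1d}$. $\square$

PROOF OF THEOREM 3.2. By (2.2), the limit in Lemma 3.2 for $J=\{j,m\}$ is $B_{jm}$. For $p=1$ and $J=I$ it is $B_{1d}$, since $D_I=D_{1d}$ and $E(W_I-W_{1d})^2=\lambda_{1d}-\lambda_I=0$. The delta method and Remark 2.1 now give (3.3) and (3.4).

If all $\kappa_{jm}$ vanish, the limits are linear in $(W_J)$ and hence centered normal. By Propositions 2.2 and 2.3, some $\kappa_{jm}$ is positive precisely in the exceptional case. For such a pair $EB_{jm}<0$, because $\operatorname{Var}(W_j-W_m)=2(1-\lambda_{jm})>0$. Since $\lambda_{jm}'(\beta)<0$, the limit in (3.3) then has positive mean. $\square$

PROOF OF COROLLARY 3.1. The proofs of Proposition 2.1, of the two lemmas and of $\hat R_J\to\lambda_J$ apply to any even density $\phi$. Let $\Sigma$ be the covariance matrix of $\phi$, so that $q_{jm}=(t_j-t_m)^T\Sigma^{-1}(t_j-t_m)$. After the substitution $s\mapsto\Sigma^{-1/2}s$, Proposition 2.2 gives $\kappa_{jm}=0$ and $\lambda_{jm}=2\{1-\Phi(\sqrt{q_{jm}}/2)\}$. The claims about $\hat\theta$ follow by continuity and the delta method. So do the remaining ones, because

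$$
\rho=-\frac{\theta_2}{2\sqrt{\theta_1\theta_3}},\qquad\beta_1=\sqrt{\theta_1(1-\rho^2)},\qquad\beta_2=\sqrt{\theta_3(1-\rho^2)}
$$

are smooth functions of $\theta$. $\square$
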